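# Regularity of Area-Minimizing Hypersurfaces in Polytopes of Every Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

In the surface $P^n$ of a convex polytope in $\mathbf R^{n+1}$, an area-minimizing hypersurface is $C^{1,\alpha}$ and orthogonal to the faces of codimension two or more, outside a singular set of dimension at most $n-4$. This bound is attained for every $n\ge4$.

Off the $(n-4)$-skeleton the singular set has dimension at most $n-6$. In particular, in 4D only vertices can be singular. The same results hold for free boundary minimizers in solid polytopes.

# 1. Introduction

Morgan [M1, Thm. 3.1] proved that an area-minimizing surface in a 3D polytope misses the vertices and meets the edges at right angles. This paper treats all dimensions and finds the optimal dimension of the exceptional set. Throughout, $n$ is the dimension of the ambient space.

Section 3 proves that Morgan's conclusion holds outside a closed set, which lies in the union of the $(n-4)$-skeleton and a set of dimension at most $n-6$ (Theorem 3.1). Section 4 shows that the $(n-4)$-skeleton does carry singularities (Theorem 4.1). Already in 4D, a minimizer can pass through a vertex with a tangent cone that is not flat.

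The closest earlier work concerns free boundary minimizers in *solid* polyhedra, which our results cover by doubling. There Edelen and Li [EL1] proved an Allard-type theorem and bounded the dimension of the singular set by $n-3$. The vertex-skipping theorem of Leonardi and Vianello [LV] lowered the bound to $n-4$, but its sharpness was left open. They conjectured that vertex skipping fails from dimension four on, and Vianello [V] proved that it fails in circular cones from dimension five on. Flat minimizers through the apex of a round cone without boundary go back to Morgan [M2]. For dihedral angles at most $\pi/2$, Edelen and Li expected the classical bound $n-8$, and they recently proved the eigenvalue estimate that had been the obstacle [EL2]. Our examples attain $n-4$ with dihedral angles exceeding $\pi/2$ by as little as one likes.

The bound $n-6$ appears to be new even for an obtuse wedge. Yan's Bernstein theorem in 4D wedges [Y] assumes $C^{1,1}$ regularity up to the edge, which is more than is available for minimizers. The theory in spaces with lower Ricci bounds ([MS], [FMS]) applies to polytopes, but counts every point on the $(n-2)$-skeleton as singular.

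We do not know whether the secondary bound $n-6$ is optimal. The Simons cone shows that it cannot be lowered below $n-8$.

**1.1. The proofs.** Near a halfspace, regularity comes from improvement of flatness in the manner of De Giorgi and Savin [Sa], chained across the faces as in [EL1]. A quadratic barrier controls the surface near the faces.

The main difficulty is to classify tangent cones. Where the cone angle of $P$ exceeds $\pi$, the second fundamental form need not be bounded, so the test function of Simons [Si] is unavailable. We replace it by one built from a translation Jacobi field and the solution of a Poisson equation. Combining stability with Bochner's formula for one-forms is an idea familiar from Palmer [P] and Ros [R].

The examples come from the implicit function theorem. They are proved minimizing by a variant of Lawlor's calibrations [L], with a sign condition on the divergence as in [DP].

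# 2. Preliminaries

**2.1. Polytopes and model cones.** A *polytope* $P^n$, $n\ge2$, is the boundary of a compact convex polyhedron with nonempty interior in $\mathbf R^{n+1}$, with its intrinsic metric. We also admit the double of a solid convex polytope in $\mathbf R^n$. The closed $n$-faces are the *facets*, and $S$ denotes the $(n-2)$-skeleton. The complement of $S$ is a flat Riemannian manifold.

A *model cone* is a product $X=\mathbf R^k\times Z$. Here $Z$ is either a point, or has dimension at least two and is the boundary or the double of a convex polyhedral cone containing no line. We use coordinates $(y,z)$, put $\rho=|z|$, and call $\mathbf R^k$ the *spine*. A *halfspace* is a set $\{e\cdot y<0\}$, with $e$ a unit vector in the spine. Model cones are bi-Lipschitz to Euclidean space.

Let $p$ be interior to a $j$-face of $P$ or $X$. Consider a small ball about $p$ whose radius is at most a fixed small multiple of the distance to the $(j-1)$-skeleton. It meets only faces containing $p$, and it is isometric to a ball about $0$ in a model cone $X_p$. We call such balls *conical*. If $p\notin S$, then $X_p=\mathbf R^n$. Otherwise the spine of $X_p$ is the tangent space of the face.

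The link of $Z$ has diameter less than $\pi$. Indeed, slice the convex cone by a 3-space (in the doubled case, a 2-plane) through two given points of the link. This puts them on a closed curve of length less than $2\pi$.

**2.2. Minimizers.** A set $E$ is a *$\kappa$-minimizer* in an open set $U$ if

$$\operatorname{Per}(E;U)\le \operatorname{Per}(E';U)+\kappa|E\triangle E'|\qquad\text{whenever }E\triangle E'\Subset U.$$

We write $\Sigma=\partial E$ for the support of the perimeter measure. Area-minimizing sets have $\kappa=0$.

The usual density estimates and compactness theorem [Ma, Chapt. 21] hold in model cones, since their proofs use only cutting and pasting and the isoperimetric inequality. Thus a sequence of $\kappa$-minimizers subconverges to a $\kappa$-minimizer, with convergence of the perimeter measures and local Hausdorff convergence of the boundaries.

Let $W=\varphi\nabla f$ have compact support, where $\varphi$ and $f$ are smooth functions of $(y,\rho^2)$. Its flow moves $y$ and rescales $z$, so it produces competitors. Hence

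$$\Big|\int_\Sigma \operatorname{div}_\Sigma W\Big|\le\kappa\int_\Sigma|W|.\tag{1}$$

**2.3. Tangent cones.** With $W$ radial, (1) gives the monotonicity formula at the origin. As in [Ma, Chapt. 28] (see also [FMS]), at each $p\in\Sigma$ there are tangent cones, which are minimizing cones in $X_p$ with nonempty boundary. At a nonzero point of a minimizing cone, each tangent cone is the product of the radial line with a minimizing cone of one dimension less.

We call $p$ *regular* if some tangent cone at $p$ is a halfspace, and *singular* otherwise.

**2.4. Harmonic functions.** The set $S$ has zero capacity. A bounded function on a ball of a model cone that is harmonic off $S$ is therefore weakly harmonic, and by De Giorgi–Nash–Moser it is continuous. A weakly harmonic function on $B_1$ expands in homogeneous ones. On each $B_r$ these are orthogonal both in $L^2$ and in Dirichlet energy.

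*A homogeneous harmonic function of degree at most one is an affine function of $y$.* Indeed, its $y$-derivatives are harmonic of degree at most zero, hence constant. After subtracting a linear function we have a function on $Z$. It now suffices to know that the link of $Z$, of dimension $m$, has first nonzero eigenvalue greater than $m$. For $m=1$ the link is a circle shorter than $2\pi$. For $m\ge2$ it is a closed Alexandrov space of curvature at least one. By the Lichnerowicz–Obata theorem for such spaces [QZZ], the eigenvalue is at least $m$, with equality only if the diameter is $\pi$.

The expansion and the local $L^2$–$L^\infty$ estimate give two consequences. First, for harmonic $v$, the mean of $|\nabla v|^2$ over $B_r$ is nondecreasing in $r$. Second, there are $\gamma>1$ and $C_0$ such that, if $v$ is harmonic and $|v|\le1$ on $B_1$, then for some $|a|\le C_0$,

$$|v-v(0)-a\cdot y|\le C_0r^\gamma\quad\text{on }B_r,\qquad r\le 1/2.\tag{2}$$

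# 3. Regularity in Polytopes

Theorem 3.1 is our main result. The case $n=3$ is Morgan's theorem.

**3.1. Theorem (Regularity in polytopes).** *Let $\Sigma$ be an oriented or unoriented hypersurface in a polytope $P^n$ that minimizes area for its boundary, subject in the oriented case to an optional volume constraint. Then the interior of $\Sigma$ has a relatively closed subset $\operatorname{Sing}\Sigma$ with the following properties.*

*(a) Outside $\operatorname{Sing}\Sigma$, the interior of $\Sigma$ is locally a Lipschitz graph whose unit normal is Hölder continuous on each facet. It is smooth with constant mean curvature off $S$, contains no vertex, and crosses the faces of $S$ orthogonally, in the sense that its normal is tangent to them.*

*(b) The part of $\operatorname{Sing}\Sigma$ outside the $(n-4)$-skeleton has Hausdorff dimension at most $n-6$, and is empty if $n\le5$.*

*In particular $\operatorname{Sing}\Sigma$ is empty for $n\le3$, consists of vertices for $n=4$, and has finite $(n-4)$-dimensional measure for all $n\ge4$.*

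*3.1.1. Remark.* The theorem holds also with free boundary in a solid polytope. A $\kappa$-minimizer of relative perimeter doubles to a $\kappa$-minimizer, because each half of a competitor in the double is a competitor in the solid.

For $p$ in the spine and a unit vector $e$ in the spine, call $E$ *$\varepsilon$-flat in $B_r(p)$ in direction $e$* if, within that ball,

$$\{e\cdot(y-p)<-\varepsilon r\}\subset E\subset\{e\cdot(y-p)\le\varepsilon r\}.$$

**3.2. Proposition (Flatness implies regularity).** *For each model cone $X$ there are $\varepsilon_0,\alpha,C>0$ with the following property. Let $E$ be a $\kappa$-minimizer in $B_1$ that is $\varepsilon$-flat there in direction $e$, with $\kappa\le\varepsilon\le\varepsilon_0$. Then at each $x\in\Sigma\cap B_{1/2}$ the tangent cone is unique and is a halfspace. Its normal $\nu(x)$ satisfies*

$$|\nu(x)-e|\le C\varepsilon,\qquad |\nu(x)-\nu(x')|\le C\varepsilon|x-x'|^\alpha$$

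*for $x,x'\in\Sigma\cap B_{1/2}$ in the same facet. Moreover $\Sigma\cap B_{1/2}$ is a graph in direction $e$ with slope at most $C\varepsilon$.*

*Proof.* The last assertion follows from the others. A line parallel to $e$ passes out of $E$ at each point where it meets $\Sigma\cap B_{1/2}$, so there is at most one such point.

We use induction on $\dim Z$. If $Z$ is a point, the proposition is the theorem of De Giorgi and Allard ([A, Sect. 8], [Ma, Chapt. 26]). Assume $\dim Z\ge2$, and write $X=Y\times\mathbf R$ with last coordinate $t=e\cdot y$.

*Part I: away from the spine.* Let $K$ be a compact subset of $B_1$ missing the spine. Cover $K\cap\{t=0\}$ by finitely many balls, centered on that set, whose doubles are conical and lie in $B_1$. The inductive hypothesis applies in each double. So the conclusions hold on $K$, with $\varepsilon_0$ and $C$ depending on $K$. The exponent $\alpha_0$ does not depend on $K$, since only finitely many model cones occur.

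*Part II: improvement of flatness.* Take $\gamma$ and $C_0$ from (2) for $Y$. Fix $0<\alpha<\min\{\alpha_0,\gamma-1,1\}$ and $\tau<1/4$ with $3C_0\tau^\gamma\le\tau^{1+\alpha}$. We claim that for some $\eta>0$ the following holds.

> Let $E$ be a $\kappa$-minimizer, $\varepsilon$-flat in $B_1$ in direction $e$, with $\varepsilon\le\eta$ and $\kappa\le\eta\varepsilon$. Suppose $\Sigma$ contains a point with $y=0$ and $\rho<\tau$. Then $E$ is $\tau^\alpha\varepsilon$-flat in $B_\tau$ in a direction $e'$ with $|e'-e|\le2C_0\varepsilon$.

Otherwise take counterexamples $E_j$ with $\varepsilon_j\to0$ and $\kappa_j/\varepsilon_j\to0$. By Part I, away from the spine $\Sigma_j$ is the graph of a function $u_j$, and a subsequence of $u_j/\varepsilon_j$ converges locally uniformly to a function $v$ with $|v|\le1$. The slopes are $O(\varepsilon_j)$ and the mean curvatures are $o(\varepsilon_j)$, so $v$ is harmonic off $S$. By 2.4 it is harmonic and continuous on the unit ball of $Y$. Regard $v$ as independent of $t$. We show that

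$$\sup_{\Sigma_j\cap B_{1/2}}|t/\varepsilon_j-v|\to0.\tag{3}$$

Fix a small $\delta>0$. Convergence is uniform where $\rho\ge\delta^2$, so consider $x\in\Sigma_j\cap B_{1/2}$ with $\rho(x)<\delta^2$. Put

$$D=\{|y-y(x)|\le\delta,\ \rho\le\delta^2\},\qquad f=t/\varepsilon_j+3\delta^{-2}\big(n\rho^2-|y-y(x)|^2\big).$$

Since $\dim Z\ge2$, the trace of $\nabla^2f$ on every hyperplane is at least $12\delta^{-2}$. For large $j$ this exceeds $\kappa_j|\nabla f|$ on $D$. Hence the maximum of $f$ on $\Sigma_j\cap D$ is attained at some $x'\in\partial D$. If it were not, (1) would fail for $W=\varphi(f)\nabla f$ on $\Sigma_j\cap D$, with $\varphi$ nondecreasing and zero up to a level just below the maximum.

Now $f(x)\ge-1$, whereas $f\le-2+3n\delta^2<-1$ at points of $\Sigma_j\cap D$ with $|y-y(x)|=\delta$. Therefore $\rho(x')=\delta^2$ and

$$t(x)/\varepsilon_j\le t(x')/\varepsilon_j+3n\delta^2=v(x')+3n\delta^2+o(1).$$

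The points $x$ and $x'$ are within $2\delta$ of each other, and $v$ is continuous. This gives the upper bound in (3), and the lower bound is symmetric.

By (2) and (3),

$$|t/\varepsilon_j-v(0)-a\cdot y|\le C_0\tau^\gamma+o(1)\quad\text{on }\Sigma_j\cap B_\tau.$$

The point with $y=0$ shows that $|v(0)|\le C_0\tau^\gamma$. So for large $j$ we have $|t-\varepsilon_ja\cdot y|\le\tau^{1+\alpha}\varepsilon_j$ on $\Sigma_j\cap B_\tau$. The direction of $e-\varepsilon_ja$ then satisfies the claim, a contradiction.

*Part III: iteration.* By Part I we need only consider $x\in\Sigma\cap B_{1/2}$ with $\rho(x)<1/4$. Let $p$ be its projection to the spine, and let $r_i=\tau^i/2$. Then $E$ is $(4\varepsilon/\eta)$-flat in $B_{r_0}(p)$. As long as $\rho(x)<r_i/2$, Part II shows that $E$ is $C\varepsilon r_i^\alpha$-flat in $B_{r_i}(p)$, in directions $e_i(x)$ with $|e_i-e_{i-1}|\le C\varepsilon r_i^\alpha$.

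If $\rho(x)=0$, the directions converge, and the corresponding halfspace is the only tangent cone. Otherwise $\tau/2\le\rho(x)/r_m<1/2$ at the last index $m$, and the rescaled Part I applies near $x$. In either case $\nu(x)$ exists and

$$|\nu(x)-e_i(x)|\le C\varepsilon r_i^\alpha\tag{4}$$

at every index reached.

If $|x-x'|$ is at most a small multiple of $\max\{\rho(x),\rho(x')\}$, the rescaled Part I gives the Hölder estimate. Otherwise choose $r_i$ comparable to a large multiple of $|x-x'|$, so that both iterations reach the index $i$. (If there is no such index, $|\nu-e|\le C\varepsilon$ suffices.) The two flatness conditions hold on a common ball of radius $r_i/2$ centered on the spine. Thus $|e_i(x)-e_i(x')|\le C\varepsilon r_i^\alpha$, and (4) completes the proof. ∎

It follows that the regular set is open. Also, when minimizers converge, a limit of singular points is singular.

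**3.3. Lemma.** *Let $x_0$ be a regular point of the boundary $\Sigma$ of a $\kappa$-minimizer, with $n\ge3$. If $\chi$ is an $H^1$ function on $\Sigma$ near $x_0$ with bounded weak Laplacian, then $\nabla\chi$ is bounded near $x_0$.*

*Proof.* Work in $X_{x_0}$. Let $I(p,r)$ be the root mean square of $|\nabla\chi|$ over $\Sigma\cap B_r(p)$. Suppose that $p\in\Sigma$ is near $x_0$ and that $B_r(p)$ is small and conical. By Proposition 3.2, in this ball $\Sigma$ is a graph over its tangent cone at $p$, with slope at most $Cs^\alpha$ within distance $s$ of $p$. That tangent cone is itself a model cone. Transfer $\chi$ to it, and let $J(s)$ be the root mean square of the gradient on $B_s$.

Let $h$ be the harmonic function with the same boundary values on $B_s$. Testing the equations with $\chi-h$ bounds the root mean square of $\nabla(\chi-h)$ by $Cs^\alpha J(s)+Cs$. The monotonicity in 2.4 then gives

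$$J(s/2)\le(1+Cs^\alpha)J(s)+Cs.$$

Iterating,

$$I(p,s)\le C\big(I(p,r)+1\big)\qquad\text{for }s\le r.\tag{5}$$

We bound $I$ by induction on the dimension $j$ of the open face containing $p$, shrinking the neighborhood of $x_0$ at each step. On the spine, (5) suffices. In general let $\delta$ be the distance from $p$ to the $(j-1)$-skeleton. All faces are parallel to $\nu(x_0)$, and $\Sigma$ is a Lipschitz graph in that direction. So $\Sigma$ contains a point $p'$ of that skeleton within $C\delta$ of $p$. For $r\ge c\delta$ we have $I(p,r)\le CI(p',Cr)$, and (5) handles smaller radii. ∎

**3.4. Proposition (Cones in dimensions two and three).** *In a model cone $X$ of dimension $n\le3$, every minimizing cone $E$ with nonempty boundary is a halfspace.*

*Proof.* For $n=2$, the boundary consists of at least two rays. A sector of angle less than $\pi$ between consecutive rays could be cut off by a chord. So $X=\mathbf R^2$ and $E$ is a halfplane.

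Let $n=3$. By 2.3 and the case $n=2$, the set $\Sigma\setminus\{0\}$ is regular and misses $S$. Its link $\Gamma$ is thus a finite union of closed geodesics, of total length $\ell$. The link of $X$ has curvature exactly one along $\Gamma$, so $\Sigma$ is stable. We therefore use a comparison in place of the instability argument of [M1].

We claim that on each side of $\Gamma$ there is a point at distance at least $\pi/2$ from $\Gamma$. Suppose instead that $s=\operatorname{dist}(\cdot,\Gamma)\le s_0<\pi/2$ on the link of $X\setminus E$. On $X\setminus E$ put $t=|x|\sin s$ and $r=|x|\cos s$. For large $R$ let

$$h(r)=\min\{1,\ (2-\log r/\log R)_+\},\qquad E'=E\cup\{t<h(r)\}.$$

A shortest path from $\Gamma$ to a smooth point of the link is normal to $\Gamma$ and misses the cone points. Hence each $x\notin E\cup S$ is the endpoint of a normal segment of length $t$, starting on $\Sigma$ at distance $r$ from $0$. Since $\Sigma$ is totally geodesic, its normal exponential map is a local isometry from an open subset of $\Sigma\times\mathbf R$.

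Because $t\le r\tan s_0$, the new boundary is covered, up to a null set, by the image of the graph of $h$ over $\{\cot s_0\le r\le R^2\}$. It replaces all of $\Sigma\cap B_{R^2}$. The change in area is at most

$$\frac\ell2\int h'^2\,r\,dr-\frac\ell2\cot^2s_0=\frac\ell2\Big(\frac1{\log R}-\cot^2s_0\Big)<0.$$

This proves the claim for one side, and the other is symmetric.

The two points so obtained are at distance at least $\pi$ from each other. Since the link of $Z$ has diameter less than $\pi$, they are antipodal points $\pm e$ of the spine. The open sets $\{\pm e\cdot y>0\}$ miss $\Sigma$, so $E$ is a halfspace. ∎

**3.5. Proposition (Cones in dimensions four and five).** *Let $X=\mathbf R^k\times Z$ have dimension $n=4$ or $5$, with $\dim Z\le3$. Then every minimizing cone with nonempty boundary is a halfspace.*

*Proof.* We treat $n=4$ first and then $n=5$. By 2.3 and the result in dimension $n-1$, the set $\Sigma\setminus\{0\}$ is regular. Let $\Sigma_0$ be one of its components. Let $\Gamma$ be the link of $\Sigma_0$, of dimension $d=n-2$, with metric $g$ and second fundamental form $A$. The set $\Gamma\cap S$ has codimension two in Lipschitz charts. So $\Gamma\setminus S$ is a connected analytic manifold, and it carries compactly supported cutoffs $0\le\eta_j\le1$ with $\eta_j\to1$ and $\int|\nabla\eta_j|^2\to0$.

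*Part I: integral identities.* Put $c=(d-1)/2$. Separating variables in the stability inequality of the cone, as in [Si], gives

$$\int_\Gamma|A|^2\psi^2\le\int_\Gamma|\nabla\psi|^2+c^2\psi^2\tag{6}$$

for $\psi$ supported off $S$. The cutoffs extend (6) to all bounded $\psi\in H^1$. In particular $A\in L^2$.

There is a vector $e\in\mathbf R^k$ for which $u=\nu\cdot e$ is not identically zero on $\Gamma$. This is clear if $Z$ is a point. Otherwise, if there were no such vector, $\Sigma_0\setminus S$ would be invariant under translation along the spine. Then $\Sigma_0$ would contain a nonzero point of the spine. At that regular point $\nu\in\mathbf R^k$, a contradiction.

Off $S$ we have $\Delta u=-|A|^2u$ and $|\nabla u|\le|e||A|$. Testing with $\eta_j$ and $\eta_ju$ gives

$$\int|A|^2u=0,\qquad\int|A|^2u^2=\int|\nabla u|^2.$$

Let $\bar u$ be the mean of $u$, and put $w=u-\bar u$. Then

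$$\int|A|^2w^2=\int|\nabla w|^2+\bar u^2\int|A|^2.\tag{7}$$

Since $w$ has mean zero, we can solve $\Delta\chi=-2cw$ weakly on $\Gamma$. Lemma 3.3, applied to the extension of $\chi$ that is constant on rays, shows that $\nabla\chi$ is bounded. Bochner's formula gives

$$\int\eta_j^2\big(|\nabla^2\chi|^2-(\Delta\chi)^2+\operatorname{Ric}(\nabla\chi,\nabla\chi)\big)=-2\int\eta_j\big(\nabla^2\chi-(\Delta\chi)g\big)(\nabla\chi,\nabla\eta_j).$$

Here $\operatorname{Ric}=(d-1)g-A^2$ is integrable. Cauchy–Schwarz shows first that $\nabla^2\chi\in L^2$, and then that the right side tends to zero. Thus

$$\int|\nabla^2\chi|^2=\int4c^2w^2-(d-1)|\nabla\chi|^2+|A\nabla\chi|^2.\tag{8}$$

*Part II: the test function.* Take $\psi=(w^2+|\nabla\chi|^2)^{1/2}$. In an orthonormal frame,

$$\psi\psi_i=w(w_i-c\chi_i)+\sum_j\chi_j(\chi_{ij}+cw\delta_{ij}).$$

Therefore

$$|\nabla\psi|^2\le|\nabla w-c\nabla\chi|^2+|\nabla^2\chi+cwg|^2.$$

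Each of the two cross terms on the right integrates to $-4c^2\int w^2$. With (8) we obtain

$$\int|\nabla\psi|^2\le\int|\nabla w|^2+(d-4)c^2w^2+(c^2+1-d)|\nabla\chi|^2+|A\nabla\chi|^2.$$

Since $A$ is traceless, $|A\nabla\chi|^2\le\frac{d-1}d|A|^2|\nabla\chi|^2$. Substituting in (6) and using (7),

$$\bar u^2\int|A|^2+\frac1d\int|A|^2|\nabla\chi|^2\le(d-3)\int\big(c^2w^2+c|\nabla\chi|^2\big)\le0.$$

If $A\ne0$ on some open set, then $\bar u=0$, and $\nabla\chi=0$ on that set. There $u=w=0$, so $u\equiv0$ by analyticity. This contradicts the choice of $e$. Hence $A\equiv0$, and $u$ is a nonzero constant.

*Part III: conclusion.* Write $X=Y\times\mathbf Re$. Since $\nu$ is orthogonal to the radial direction and $u\neq0$, the set $\Sigma_0$ misses the line $\mathbf Re$. Its projection to $Y\setminus\{0\}$ is a proper local homeomorphism, and $Y\setminus\{0\}$ is simply connected. So $\Sigma_0$ is the graph of a function homogeneous of degree one. This function is locally affine off $S$, hence harmonic, hence linear by 2.4.

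Thus each component of $\Sigma\setminus\{0\}$ has the form $\{e'\cdot y=0\}\setminus\{0\}$. Any two such sets meet, so there is only one. ∎

*Proof of Theorem 3.1.* Near an interior point, an oriented $\Sigma$ is a sum of boundaries of nested sets $E_i$, with additive areas [F1, 4.5.17]. An unoriented $\Sigma$ bounds a single set. A small change of volume can be undone at proportional cost near a smooth point elsewhere. So each $E_i$ is a $\kappa$-minimizer in a small ball. By the density estimates, only finitely many of the boundaries meet a smaller ball. Let $\operatorname{Sing}\Sigma$ be the union of their singular sets.

(a) Off $S$, the classical theory [M3] shows that $\Sigma$ is smooth with one constant mean curvature, outside a closed set of dimension at most $n-8$. At a point outside $\operatorname{Sing}\Sigma$, the sheets through the point have nested, hence equal, tangent halfspaces. By Proposition 3.2 they are ordered Lipschitz graphs with the asserted regularity and orthogonality. They solve the same constant mean curvature equation weakly, since the exceptional sets have zero capacity.

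In a bi-Lipschitz chart, the difference of two of them is a nonnegative solution of a uniformly elliptic equation in divergence form. It vanishes at a point, so by Harnack's inequality the sheets coincide. Finally, a vertex cannot be regular, because its model cone contains no halfspace.

(b) Outside the $(n-4)$-skeleton, the model cones $\mathbf R^k\times Z$ have $\dim Z\le3$. For $n\le5$, Propositions 3.4 and 3.5 show that there are no singular points there.

For $n\ge6$ we apply Federer's dimension reduction [F2] along the spine of each of these model cones. Suppose the singular points of some $E_i$ in the spine have positive $\mathcal H^s$ measure, with $s>0$. Blow up at a point of positive upper $\mathcal H^s_\infty$ density. Limits of singular points are singular, so the resulting cone has the same property. Blowing up again at a nonzero such point splits off a line of the spine. After $\lceil s\rceil$ splittings we have a singular minimizing cone in $\mathbf R^{k-\lceil s\rceil}\times Z$. Propositions 3.4 and 3.5 force $n-\lceil s\rceil\ge6$. ∎

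# 4. Singular Minimizers

Theorem 4.1 shows that the dimension $n-4$ in Theorem 3.1 cannot be lowered.

**4.1. Theorem (Singularities along faces of codimension four).** *For every $n\ge4$ there are a polytope $P^n$ in $\mathbf R^{n+1}$ and a hypersurface, area minimizing for its boundary among both oriented and unoriented hypersurfaces, whose singular set is a nonempty open subset of an $(n-4)$-face. Its tangent cone at these points is not totally geodesic.*

*For every $\delta>0$, the same occurs with free boundary in a solid polytope whose dihedral angles are all less than $\pi/2+\delta$. For $n=4$ the solid can be a simplex.*

**4.2. The ambient cones.** Fix $0<b<1/2$. For small $\varepsilon$ define

$$K_\varepsilon=\{|x_1|\le bx_3+\varepsilon t,\ |x_2|\le bx_3-\varepsilon t\}\subset\mathbf R^4,$$

$$K'_\varepsilon=\{(x_1,x_2,x_3,t)\in K_\varepsilon,\ |x_0|\le bx_3\}\subset\mathbf R^5.$$

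Let $X_\varepsilon$ be either the double of $K_\varepsilon$ or the boundary of $K'_\varepsilon$. For $\varepsilon\ne0$ its spine is a point. For $\varepsilon=0$ we have $X_0=\mathbf R\times Z$, with coordinates $(t,z)$. The link $\Gamma_0$ of $Z$ is a 2-sphere with four or eight cone points.

Let $U=\{|t|<2\rho\}\subset X_0$. The faces meeting $\overline U\setminus\{0\}$ are cut out by independent linear equations, so they persist and vary smoothly with $\varepsilon$. Near each such 2-face, $X_\varepsilon$ has cylindrical coordinates with metric

$$dt^2+ds^2+d\sigma^2+c_\varepsilon^2\sigma^2d\theta^2,\qquad\theta\in\mathbf R/2\pi\mathbf Z,\tag{9}$$

where $c_\varepsilon<1$ is smooth in $\varepsilon$.

Use these coordinates to identify neighborhoods of the 2-faces for different $\varepsilon$. The remaining parts of the links form a smooth family of Riemannian manifolds. The identification extends over them by patching lifts of $\partial/\partial\varepsilon$ with a partition of unity and taking the flow. In the doubled case we make all choices symmetric under the reflection.

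Extending homogeneously, we identify an open cone in $X_\varepsilon$ with $(U,g_\varepsilon)$. The cone metric $g_\varepsilon$ is smooth in $\varepsilon$, has radius function $|x|=(t^2+\rho^2)^{1/2}$, and equals (9) where $\sigma/\rho$ is less than a fixed constant.

**4.3. Lemma.** *For small $\varepsilon$ there is a function $u_\varepsilon$ on $Z$, homogeneous of degree one, whose graph $\Sigma_\varepsilon$ is minimal in $(U,g_\varepsilon)$ and orthogonal to the singular 2-faces. As $\varepsilon\to0$, we have $\nabla u_\varepsilon\to0$ uniformly, and $u_\varepsilon\to0$ smoothly on compact sets off $S$.*

*Proof.* Fix $0<\alpha<\min\{1,1/c_0-1\}$. Near the cone points of $\Gamma_0$, take Hölder norms in the coordinates $(\log\sigma,\theta)$. Let $\mathcal B$ be the Banach space of locally $C^{2,1/2}$ functions which near each cone point are a constant plus an element of $\sigma^{1+\alpha}C^{2,1/2}$. Let $\mathcal B'=\sigma^{\alpha-1}C^{0,1/2}$.

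In the orthonormal frame of (9), the homogeneous extension of $u\in\mathcal B$ has gradient in $C^{0,1/2}$ and Hessian in $\mathcal B'$. So the mean curvature of its graph defines a smooth map $\mathbf R\times\mathcal B\to\mathcal B'$ near $(0,0)$. The map vanishes at $(0,0)$, where its derivative in $u$ is $\Delta_{\Gamma_0}+2$.

This derivative is an isomorphism. By 2.4, the number $2$ is not an eigenvalue of $-\Delta_{\Gamma_0}$. So each $f\in\mathcal B'\subset L^2$ has a unique weak preimage $u$, which is bounded. Near a cone point pass to the conformally equivalent flat cone, where $\Delta u=O(\sigma^{\alpha-1})$. Nonconstant homogeneous harmonic functions there have degree at least $1/c_0$. Harmonic comparison as in Lemma 3.3 gives

$$J(r/2)\le2^{1-1/c_0}J(r)+Cr^\alpha,$$

so $J(r)\le Cr^\alpha$. The Poincaré inequality and interior Schauder estimates on dyadic annuli then give $u\in\mathcal B$.

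The implicit function theorem yields $u_\varepsilon\to0$ in $\mathcal B$. The remaining assertions follow from the definition of $\mathcal B$ and interior regularity. ∎

**4.4. Lemma.** *For small $\varepsilon$, the cone $\Sigma_\varepsilon\times\mathbf R^m$ is area minimizing in $X_\varepsilon\times\mathbf R^m$ for every $m\ge0$.*

*Proof.* In the metric $g_\varepsilon$ put

$$\zeta=t-u_\varepsilon(z),\qquad q=\zeta/\rho,\qquad N=\nabla\zeta/|\nabla\zeta|,$$

and let $x$ denote the radial vectorfield. Uniformly on $\{|q|\le1\}$ as $\varepsilon\to0$,

$$\begin{aligned}
\rho\,N\cdot\nabla q&=1+o(1),&\qquad |x|^2/\rho^2&=1+q^2+o(1),\\
N\cdot x/\rho&=(1+o(1))\,q,&\qquad \rho\operatorname{div}N&=o(1)\,q.
\end{aligned}\tag{10}$$

The first two estimates are immediate from Lemma 4.3. The third follows from Euler's identity $x\cdot\nabla\zeta=\zeta$. For the fourth, in the region where (9) holds the level sets of $\zeta$ are translates of $\Sigma_\varepsilon$, so $\operatorname{div}N=0$. On the rest of the link, $\rho\operatorname{div}N$ tends to zero in $C^1$ and vanishes on $\{q=0\}$.

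Define

$$W=(1-q^2)N+\tfrac7{10}\,q\,(N\cdot\nabla q)\,x\quad\text{on }\{|q|<1\},$$

and $W=0$ elsewhere in $X_\varepsilon$. Along the cones $\{q=\pm1\}$ the field is radial, so its jump contributes nothing to the distributional divergence. Neither does $S$, since $W$ is bounded.

For $f$ homogeneous of degree $-1$ we have $\operatorname{div}(fx)=3f$. Hence on $\{|q|<1\}$, by (10),

$$|W|^2=1-\tfrac{11}{100}q^2+\tfrac9{100}q^4+o(1)q^2\le1,\qquad\operatorname{div}W=\big(\tfrac1{10}+o(1)\big)\,q/\rho.$$

The link of $X_\varepsilon$ is a 3-sphere, so $\Sigma_\varepsilon$ separates $X_\varepsilon$. Let $E$ be the side containing $\{-1<q<0\}$. Then $W$ is the outer unit normal on $\partial E$, and $\operatorname{div}W$ is nonpositive in $E$ and nonnegative outside. If $E\triangle E'\Subset B_R$, the divergence theorem gives

$$\operatorname{Per}(E';B_R)-\operatorname{Per}(E;B_R)\ge\int_{E'\setminus E}\operatorname{div}W-\int_{E\setminus E'}\operatorname{div}W\ge0.$$

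This covers unoriented competitors. An oriented competitor is the boundary of an integer-valued function equal to $1_E$ outside a compact set. By the coarea formula its area is at least the perimeter of the set where that function is positive. The same field $W$ works in the product with $\mathbf R^m$. ∎

*Proof of Theorem 4.1.* Fix a small $\varepsilon\ne0$. The cone $\Sigma_\varepsilon$ is regular off the origin. It is singular at the origin, where the spine is a point.

Suppose it were totally geodesic. Let $F$ be the facet $K_\varepsilon$ in the doubled case, and the facet $\{x_0=bx_3\}$ in the other. Then $\Sigma_\varepsilon$ would contain a section of $F$ by a hyperplane close to $\{t=0\}$. This hyperplane crosses the four 2-faces of $F$ given by

$$x_1=\pm(bx_3+\varepsilon t),\qquad x_2=\pm(bx_3-\varepsilon t).$$

By Lemma 4.3 its normal is tangent to all four. But a vector tangent to all four has $x_1=x_2=0$ and $bx_3\pm\varepsilon t=0$, so it vanishes. Thus $\Sigma_\varepsilon$ is not totally geodesic.

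Let $P$ be the boundary of $(K'_\varepsilon\cap\{x_3\le1\})\times[-1,1]^{n-4}$. A small ball $B_{2r}$ about the origin is isometric to a ball in $X_\varepsilon\times\mathbf R^{n-4}$. Take the part of $\Sigma_\varepsilon\times\mathbf R^{n-4}$ in $B_r$. There is a 1-Lipschitz retraction of $P$ onto $\overline B_r$: send radius $s\in[r,2r]$ to radius $2r-s$ along rays, and send everything outside $B_{2r}$ to the origin. So competitors may be taken in $\overline B_r$, and Lemma 4.4 shows that our hypersurface is area minimizing in $P$.

For the solid example take $(K_\varepsilon\cap\{x_3\le1\})\times[-1,1]^{n-4}$. The first factor is a simplex with inner normals

$$(\pm1,0,b,\varepsilon),\qquad(0,\pm1,b,-\varepsilon),\qquad(0,0,-1,0).$$

The cosine of every dihedral angle is at least $-b^2$, so for small $b$ all the angles are less than $\pi/2+\delta$. By uniqueness in the implicit function theorem, $\Sigma_\varepsilon$ is symmetric under the reflection of the double. Its half minimizes with free boundary, since any competitor can be doubled. ∎

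*4.5. Remark (Circular cones).* The same field settles the four-dimensional case left open in [LV] and [V]: *an axial hyperplane minimizes with free boundary in every sufficiently wide convex circular cone in $\mathbf R^4$.* Write the cone as $\{\vartheta\le\vartheta_0\}$, where $\vartheta$ is the angle from the $x_4$-axis. Take

$$\zeta=x_1\,\frac{\sin(\pi\vartheta/2\vartheta_0)}{\sin\vartheta},\qquad\rho^2=|x|^2-x_1^2.$$

The zero set of $\zeta$ is the hyperplane $\{x_1=0\}$, and $\zeta\to x_1$ smoothly on the link as $\vartheta_0\to\pi/2$. So (10) holds. Both $N$ and $x$ are tangent to the boundary of the cone, and the proof of Lemma 4.4 applies.
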